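\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\frakA}{\mathfrak A}
\newcommand{\frakD}{\mathfrak D}
\newcommand{\frakK}{\mathfrak K}
\newcommand{\frakT}{\mathfrak T}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Hankel products on the Bergman space]{Boundedness and compactness of products of Hankel operators on the Bergman space}
\author{Claude}
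\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $f,g$ in the Bergman space of the disc for which the Hankel product $H_{\bar f}^*H_{\bar g}=T_{\bar g}T_f-T_fT_{\bar g}$ is bounded, and all pairs for which it is compact. The answer is a pair of Sawyer-type testing conditions for the weights $(1-|z|^2)^2|f'|^2$ and $(1-|z|^2)^2|g'|^2$, with no further assumption on the symbols. The order of the factors matters: boundedness of $H_{\bar f}^*H_{\bar g}$ implies that of $H_{\bar f}H_{\bar g}^*$, but not conversely. We also disprove the 1999 conjectures of Stroethoff and Zheng on the boundedness and compactness of Hankel products and of mixed Toeplitz--Hankel products. A central tool is the sparse bound for the oscillation of an analytic function that Hu, Li and Wagner used for Bergman commutators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc with normalized area measure $dA$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2=L^2(\D,dA)$, and we put
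$$
\delta(z):=1-|z|^2,\qquad \rho(z,w):=|1-z\bar w|.
$$
The \emph{Bergman space} $A^2$ consists of the analytic functions in $L^2$. The \emph{Bergman projection} and its positive version are
$$
P\phi(z):=\int_\D\frac{\phi(w)}{(1-z\bar w)^2}\,dA(w),\qquad
P^+\phi(z):=\int_\D\frac{\phi(w)}{\rho(z,w)^2}\,dA(w).
$$
Both are bounded on $L^2$. For $\phi\in L^2$, the \emph{Toeplitz} and \emph{Hankel operators} are defined on $H^\infty$ by
$$
T_\phi h:=P(\phi h),\qquad H_\phi h:=(I-P)(\phi h)=[\phi,P]h.
$$

Our subject is the product
$$
X=X_{f,g}:=H_{\bar f}^*H_{\bar g}=T_{\bar g}T_f-T_fT_{\bar g},\qquad f,g\in A^2,
$$
understood as the form $\calB_{f,g}(h_1,h_2):=\la H_{\bar g}h_1,H_{\bar f}h_2\ra$ on $H^\infty\times H^\infty$. By Axler's theorem \cite{Axler}, a single factor is bounded exactly when its symbol is a Bloch function. A product can be bounded although a factor is not. Deciding when this happens is the Hankel counterpart of Sarason's problem on Toeplitz products \cite{Sarason}. For Toeplitz products the main results are:
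\begin{itemize}
\item a \emph{counterexample} to Sarason's conjecture on the Hardy space, due to Nazarov \cite{Nazarov};
\item a \emph{counterexample} on $A^2$, and a \emph{characterization} of the bounded products $T_fT_{\bar g}$ by testing conditions, due to Aleman, Pott and Reguera \cite{APR}.
\end{itemize}
For Hankel products the closest earlier results are:
\begin{itemize}
\item the \emph{compactness} of $H_{\bar f}^*H_{\bar g}$ on $A^2$ for \emph{bounded} symbols, due to Zheng \cite{Zheng89};
\item nearly matching necessary and sufficient conditions on the \emph{Hardy space}, due to Zheng \cite{Zheng96};
\item a \emph{necessary condition} for the boundedness of $H_{\phi_1}H_{\phi_2}^*$ on the orthogonal complement of $A^2$, due to Stroethoff and Zheng \cite{SZ}, and a stronger \emph{sufficient condition}, due to Michalska, Nowak and Sobolewski \cite{MNS};
\item a characterization of the bounded products $H_{\bar f}^*H_{\bar g}$ on the \emph{Fock space}, due to Ma, Yan, Zheng and Zhu \cite{MYZZ}.
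\end{itemize}
To our knowledge, the boundedness problem on $A^2$ has remained open. We solve it for $H_{\bar f}^*H_{\bar g}$, and we show that the answer conjectured in \cite{SZ} for the other order is wrong.

The statements need some notation. For an arc $I\subset\T$ of normalized length $|I|\le1$, the \emph{Carleson box} is $Q_I:=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. For $w\in\D$ let
$$
\varphi_w(z):=\frac{w-z}{1-z\bar w},\qquad k_w(z):=\frac{\delta(w)}{(1-z\bar w)^2}.
$$
For an integrable weight $u$ we write $u(E):=\int_Eu\,dA$ and $\tilde u(w):=\int|k_w|^2u\,dA$. We may assume that $f$ and $g$ are not constant, and we attach to them the weights and the operator
$$
u:=\delta^2|f'|^2,\qquad v:=\delta^2|g'|^2,\qquad S=S_{f,g}:=u^{1/2}P^+v^{1/2}.
$$

\begin{defn}[Testing constants]
For an arc $I$ and a point $w\in\D$, put
\begin{align*}
\frakT_I(u,v)^2&:=\frac1{v(Q_I)}\int_{Q_I}\big(P^+(\one_{Q_I}v)\big)^2u\,dA,\\
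\frakK_w(u,v)^2&:=\frac1{\tilde v(w)}\int_\D\big(P^+(|k_w|v)\big)^2u\,dA.
\end{align*}
Let $\frakT_I:=\frakT_I(u,v)+\frakT_I(v,u)$ and $\frakK_w:=\frakK_w(u,v)+\frakK_w(v,u)$.
\end{defn}

The first main result concerns boundedness.

\begin{thm}\label{thm:bdd}
Let $f,g\in A^2$. Then $H_{\bar f}^*H_{\bar g}$ is bounded on $A^2$ if and only if $\sup_I\frakT_I<\infty$. More precisely, with absolute constants,
$$
\|H_{\bar f}^*H_{\bar g}\|\simeq\|S\|_{L^2\to L^2}\simeq\sup_I\frakT_I\simeq\sup_{w\in\D}\frakK_w.
$$
\end{thm}

The second is the corresponding statement for compactness.

\begin{thm}\label{thm:cpt}
Let $f,g\in A^2$. Then $H_{\bar f}^*H_{\bar g}$ is compact on $A^2$ if and only if $\frakT_I\to0$ as $|I|\to0$. This holds if and only if $S$ is compact on $L^2$.
\end{thm}

\begin{rem}
Adding an analytic function to a symbol does not change its Hankel operator. The two theorems therefore cover all semi-commutators $T_{\phi_1\phi_2}-T_{\phi_1}T_{\phi_2}=H_{\bar\phi_1}^*H_{\phi_2}$ with harmonic symbols in $L^2$.
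\end{rem}

We next reverse the order of the factors. For $\phi_1,\phi_2\in L^2$, the product $H_{\phi_1}H_{\phi_2}^*$ is defined on the dense subspace $C_c(\D)\cap(A^2)^\perp$ of $(A^2)^\perp$. Stroethoff and Zheng \cite{SZ} proved that if it is bounded, then
\begin{equation}\label{eq:SZ1}
\|\phi_1\circ\varphi_w-P(\phi_1\circ\varphi_w)\|\;\|\phi_2\circ\varphi_w-P(\phi_2\circ\varphi_w)\|
\end{equation}
is a bounded function of $w$. For the mixed product $T_fH_{\phi_2}^*$ with $f\in A^2$, the corresponding quantity is
\begin{equation}\label{eq:SZ2}
\|f\circ\varphi_w\|\;\|\phi_2\circ\varphi_w-P(\phi_2\circ\varphi_w)\|.
\end{equation}
They conjectured that each product is bounded exactly when its quantity is bounded, and compact exactly when its quantity tends to $0$ as $|w|\to1$. All four statements fail, already for $\phi_1=\bar f$ and $\phi_2=\bar z$.

\begin{thm}\label{thm:counter}
There are $f_1,f_2\in A^2$ with the following properties.
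\begin{enumerate}
\item For $f\in\{f_1,f_2\}$, $\phi_1=\bar f$ and $\phi_2=\bar z$, both \eqref{eq:SZ1} and \eqref{eq:SZ2} tend to $0$ as $|w|\to1$.
\item The products $H_{\bar f_1}H_{\bar z}^*$, $T_{f_1}H_{\bar z}^*$ and $H_{\bar f_1}^*H_{\bar z}$ are unbounded.
\item The products $H_{\bar f_2}H_{\bar z}^*$ and $T_{f_2}H_{\bar z}^*$ are bounded but not compact.
\end{enumerate}
\end{thm}

The testing conditions of Theorem \ref{thm:bdd} are sufficient for the reversed product, but they are not necessary (Proposition \ref{prop:order}). We do not characterize the bounded reversed products.

The difficulty in Theorem \ref{thm:bdd} is the lower bound. The operator $X$ is an integral operator with an oscillating kernel, compressed on both sides by $P$, and both the oscillation and the two projections have to be removed. We test $X$ on $(g-g(0))/z$. This produces a positive superharmonic function and a remainder of the same homogeneity. To control the remainder we use the key idea of Hu, Li and Wagner \cite{HLW}: the mean value property bounds the oscillation of an analytic function by a sum over a chain of Carleson boxes, and this sum can be fed back into a sparse operator without any reverse H\"older inequality. In \cite{HLW} the weights belong to the B\'ekoll\'e--Bonami class. Here they come from the symbols and need not even be doubling. The remaining projection is then removed by an estimate of Berndtsson--Charpentier type \cite{BC}. We also use Luecking's finite rank theorem \cite{Luecking} and an operator identity from \cite{SZ}. The link with the Dirichlet space in Theorem \ref{thm:counter} follows \cite{APR} and rests on a phenomenon found by Stegenga \cite{Stegenga}.

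Sections \ref{s:bdd} and \ref{s:cpt} contain the proofs of Theorems \ref{thm:bdd} and \ref{thm:cpt}. Section \ref{s:rev} treats the reversed product and proves Theorem \ref{thm:counter}. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\simeq b$ if $a\lesssim b\lesssim a$. An integral without a domain is taken over $\D$.

\section{Proof of Theorem \ref{thm:bdd}}\label{s:bdd}

We begin with M\"obius invariance. The operator $U_wh:=(h\circ\varphi_w)\varphi_w'$ is a self-adjoint unitary on $L^2$ that commutes with $P$. Hence
\begin{equation}\label{eq:mob}
X_{f\circ\varphi_w,\,g\circ\varphi_w}=U_wX_{f,g}U_w .
\end{equation}
The weights of $f\circ\varphi_w$ and $g\circ\varphi_w$ are $u\circ\varphi_w$ and $v\circ\varphi_w$. Taylor expansion gives $v(\D)\simeq\|g-g(0)\|^2$, and therefore
\begin{equation}\label{eq:LP}
\tilde v(w)\simeq\|g\circ\varphi_w-g(w)\|^2=\|(g-g(w))k_w\|^2 .
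\end{equation}
The same holds for $u$ and $f$. We put
$$
\Omega(w):=\big(\tilde u(w)\tilde v(w)\big)^{1/2},\qquad\frakA:=\sup_{w\in\D}\Omega(w).
$$

\subsection{Some sparse domination estimates}

Let $\calD^1$ be the grid of dyadic arcs of $\T$, including $\T$ itself, and let $\calD^2$ be its rotation by $2\pi/3$. A sum over $\calD$ runs over both grids. An inclusion between dyadic arcs always refers to one grid. We have
$$
\rho(z,w)\simeq\delta(z)+\delta(w)+|z-w|,
$$
and every arc lies in a dyadic arc of comparable length. As in \cite{PR,APR}, it follows that
\begin{equation}\label{eq:dyadic}
\rho(z,w)^{-s}\simeq\sum_{I\in\calD}|I|^{-s}\one_{Q_I}(z)\one_{Q_I}(w),\qquad s=1,2,3.
\end{equation}

For an arc $I$ with midpoint $\zeta_I$ let $w_I:=(1-|I|)\zeta_I$ and $\la u\ra_I:=u(Q_I)/|I|^2$. On $Q_I$ we have $|k_{w_I}|\simeq|I|^{-1}$, so
\begin{equation}\label{eq:avg}
\la u\ra_I\lesssim\tilde u(w_I),\qquad\la v\ra_I\lesssim\tilde v(w_I),\qquad\la u\ra_I\la v\ra_I\lesssim\frakA^2 .
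\end{equation}
The Cauchy--Schwarz inequality, applied in each generation, gives for every integrable $\phi\ge0$ and every dyadic $I$
\begin{equation}\label{eq:kolm}
\sum_{J\subset I}|J|\,\phi(Q_J)^{1/2}\lesssim|I|\,\phi(Q_I)^{1/2}.
\end{equation}

We use the following form of Sawyer's theorem.

\begin{prop}[\cite{NTV,LSU}; see also {\cite[Section 3]{APR}}]\label{prop:sawyer}
Let $u,v$ be integrable weights and let $\mathcal F$ be a subfamily of one grid. Suppose that for every $J$ in that grid
$$
\int\Big(\sum_{I\in\mathcal F,\ I\subset J}\la v\ra_I\one_{Q_I}\Big)^2u\,dA\le C_0^2\,v(Q_J),
$$
and that the same holds with $u$ and $v$ interchanged. Then the operator with kernel
$u(z)^{1/2}v(w)^{1/2}\sum_{I\in\mathcal F}|I|^{-2}\one_{Q_I}(z)\one_{Q_I}(w)$
has norm $\lesssim C_0$ on $L^2$.
\end{prop}

Next we express $X$ through the Green function. Put
$$
G(z,w):=\log\frac1{|\varphi_w(z)|^2},\qquad G_0(z,w):=1-|\varphi_w(z)|^2=\frac{\delta(z)\delta(w)}{\rho(z,w)^2}.
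$$

\begin{lem}\label{lem:green}
For analytic $F$ and $w\in\D$,
\begin{equation}\label{eq:GG0}
0\le\int(G-G_0)(z,w)|F(z)|\,dA(z)\lesssim\int G_0(z,w)^2|F(z)|\,dA(z).
\end{equation}
For $f,g\in A^2$ and $h_1,h_2\in H^\infty$,
\begin{equation}\label{eq:green}
\calB_{f,g}(h_1,h_2)=\iint G(z,w)\,\overline{g'(z)}h_1(z)\,f'(w)\overline{h_2(w)}\,dA(z)\,dA(w).
\end{equation}
The integral of the absolute value of the integrand is $\lesssim\la S|h_1|,|h_2|\ra$.
\end{lem}

\begin{proof}
We have $G=-\log(1-G_0)$, so $0\le G-G_0\lesssim G_0^2$ where $|\varphi_w(z)|\ge\frac12$. The integral of $G(\cdot,w)$ over $\{|\varphi_w|<\frac12\}$ is $\lesssim\delta(w)^2$. By the mean value property, $|F|\lesssim\delta(w)^{-2}\int G_0^2|F|\,dA$ on that set. This proves \eqref{eq:GG0}. Using it in both variables gives the last assertion.

Suppose that $f,g,h_1,h_2$ are polynomials, and let $\chi(w):=\int G(z,w)\overline{g'(z)}h_1(z)\,dA(z)$. Then $\chi=0$ on $\T$ and $\partial\bar\partial\chi=-\bar\partial(\bar gh_1)$. So $\bar gh_1+\partial\chi$ is analytic and $\partial\chi\perp A^2$. Thus $H_{\bar g}h_1=-\partial\chi$, and integration by parts gives \eqref{eq:green}.

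For bounded $h_1,h_2$, both sides are continuous in $f,g\in A^2$, because $P^+$ is bounded on $L^2$. Finally, approximate $h_1,h_2$ by their Fej\'er means and use dominated convergence.
\end{proof}

The next lemma is the oscillation estimate of \cite[Lemma 2.3]{HLW}, in the form we need. Write $o_I:=\tilde v(w_I)^{1/2}$.

\begin{lem}\label{lem:osc}
For $g\in A^2$ and dyadic arcs $J\subset I$,
$$
\Big(\frac1{|J|^2}\int_{Q_J}|g-g(w_I)|^2\,dA\Big)^{1/2}\lesssim\sum_{J\subset L\subset I}o_L .
$$
\end{lem}

\begin{proof}
For $I=J$ this follows from \eqref{eq:LP}. If $L'$ is a child of $L$, then $|\varphi_{w_L}(w_{L'})|\le c$ for an absolute constant $c<1$. The mean value property for $g\circ\varphi_{w_L}-g(w_L)$ then gives $|g(w_{L'})-g(w_L)|\lesssim o_L$. Now sum along the chain from $I$ to $J$.
\end{proof}

Inserting this bound into a sparse operator gives the estimate on which the necessity proof rests. It involves only $\frakA$, and not the testing constants.

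\begin{lem}\label{lem:rem}
Let $g(0)=0$ and $h:=g/z$, and put
$$
\calR(w):=\int\frac{\delta(z)^2|g'(z)h(z)|}{\rho(z,w)^3}\,dA(z).
$$
Then $\int\calR^2u\,dA\lesssim\frakA^2\|g\|^2$.
\end{lem}

\begin{proof}
Note that $\|h\|\simeq\|g\|$ and that $|h|\lesssim|g|+\|g\|$ on $\D$. Define
$$
e_I:=\frac1{|I|}\int_{Q_I}\delta^2|g'h|\,dA,\qquad c_I^2:=\frac1{|I|^2}\int_{Q_I}\delta^2|h|^2\,dA,\qquad m_I:=|g(w_I)|+\|g\|.
$$
By the Cauchy--Schwarz inequality, $e_I\le|I|\la v\ra_I^{1/2}c_I$. We also have
\begin{equation}\label{eq:sums}
\sum_Ie_I+\sum_Ic_I^2+\sum_I|I|^2m_I^2\lesssim\|g\|^2 .
\end{equation}
For the first two sums this follows from $\sum_I|I|^{-s}\one_{Q_I}\lesssim\delta^{-s}$. For the third, use the mean value property on the discs $\{|z-w_I|<|I|/2\}$, which have bounded overlap.

By \eqref{eq:dyadic}, $\calR\lesssim\sum_{I\in\calD}|I|^{-2}e_I\one_{Q_I}$. It suffices to treat one grid. Expanding the square,
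\begin{equation}\label{eq:expand}
\int\Big(\sum_I\frac{e_I}{|I|^2}\one_{Q_I}\Big)^2u\,dA\le2\sum_I\frac{e_I}{|I|^2}\sum_{J\subset I}e_J\la u\ra_J .
\end{equation}
For $J\subset I$, Lemma \ref{lem:osc} gives $c_J\lesssim|J|\big(m_I+\sum_{J\subset L\subset I}o_L\big)$. Hence, by \eqref{eq:avg},
$$
e_J\la u\ra_J\lesssim\frakA\,|J|^2\la u\ra_J^{1/2}\Big(m_I+\sum_{J\subset L\subset I}o_L\Big).
$$
We sum in $J$, using \eqref{eq:kolm} and $o_L\la u\ra_L^{1/2}\lesssim\frakA$:
\begin{align*}
\sum_{J\subset I}e_J\la u\ra_J&\lesssim\frakA\,|I|^2\la u\ra_I^{1/2}m_I+\frakA\sum_{L\subset I}o_L|L|^2\la u\ra_L^{1/2}\\
&\lesssim\frakA\,|I|^2\big(\la u\ra_I^{1/2}m_I+\frakA\big).
\end{align*}
Since $e_I\la u\ra_I^{1/2}\lesssim\frakA|I|c_I$, the right side of \eqref{eq:expand} is $\lesssim\frakA^2\sum_I(|I|m_Ic_I+e_I)$. Now apply \eqref{eq:sums}.
\end{proof}

\subsection{Sufficiency}

Lemma \ref{lem:green} gives $\|X\|\lesssim\|S\|$. Testing $S$ and $S^*$ shows that $\frakT_I$ and $\frakK_w$ are at most $2\|S\|$. Proposition \ref{prop:sawyer} and \eqref{eq:dyadic} give $\|S\|\lesssim\sup_I\frakT_I$.

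It remains to show that testing on the functions $|k_w|$ is also enough. This needs an argument, because $|k_w|$ has tails and the weights are not doubling. For related restricted testing theorems, see \cite{HLS}.

\begin{prop}\label{prop:kernel}
Let $\frakK:=\sup_w\frakK_w$. Then $\|S\|\lesssim\frakK$.
\end{prop}

\begin{proof}
For $z,y,w\in\D$ we have $\rho(z,y)\lesssim\rho(z,w)\rho(y,w)/\delta(w)$. Hence $P^+(|k_w|v)\gtrsim\tilde v(w)|k_w|$, and so $\frakA\lesssim\frakK$.

For an arc $L$ and a weight $\sigma$ put $\sigma^*(L):=|L|^4\int\rho(z,w_L)^{-4}\sigma(z)\,dA(z)$. Thus $\sigma^*(L)\simeq|L|^2\tilde\sigma(w_L)$. Since $\one_{Q_L}\lesssim|L||k_{w_L}|$, we obtain
\begin{equation}\label{eq:star}
u(Q_L)\,v^*(L)\lesssim\frakK^2|L|^4,\qquad\int\big(P^+(\one_{Q_L}v)\big)^2u\,dA\lesssim\frakK^2v^*(L).
\end{equation}
By Proposition \ref{prop:sawyer} and symmetry, it suffices to prove that for dyadic $J$
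\begin{equation}\label{eq:EJ}
\calE_J:=\int\Big(\sum_{I\subset J}\la v\ra_I\one_{Q_I}\Big)^2u\,dA\lesssim\frakK^2v(Q_J).
\end{equation}
Below, $tL$ is the arc concentric with $L$ of length $\min(t|L|,1)$.

\medskip
\noindent\emph{Step I: $\calE_J\lesssim\frakK^2v(Q_{2J})$ when $|J|\le\frac14$.}
Put
$$
\sigma:=v\one_{Q_{2J}},\qquad m:=v(Q_{2J}),\qquad\tau:=\int_{\D\setminus Q_{2J}}\frac{v(z)}{\rho(z,w_J)^4}\,dA(z).
$$
By \eqref{eq:star}, $\tau u(Q_J)\lesssim\frakK^2$. For each dyadic $I\subset J$ choose $j\ge0$ with $2^j|I|\le1$ that maximizes $8^{-j}\sigma(Q_{2^jI})$, and set $L=L(I):=2^jI$. By maximality,
$$
\sigma^*(L)\lesssim\sum_{i\ge0}16^{-i}\sigma(Q_{2^iL})\lesssim\sigma(Q_L).
$$
The midpoint of $L$ lies in $J$, so $\rho(z,w_L)\gtrsim\rho(z,w_J)$ for $z\notin Q_{2J}$. Therefore
$$
v^*(L)\lesssim\sigma(Q_L)+|L|^4\tau .
$$
Call $I$ \emph{good} if $|L|^4\tau\le\sigma(Q_L)$, and \emph{bad} otherwise.

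If $I$ is bad, then
$$
\la v\ra_I\le2^{-j}|L|^{-2}\sigma(Q_L)\le2^{-j}\min\big(|L|^2\tau,\ |L|^{-2}m\big).
$$
Distinct boxes $Q_I$ through a given point yield distinct pairs $(j,|L|)$. So the sum over the bad arcs is $\lesssim(m\tau)^{1/2}\one_{Q_J}$. It contributes $\lesssim m\tau u(Q_J)\lesssim\frakK^2m$ to $\calE_J$.

Let $I_1,I_2,\dots$ be the maximal good arcs. By Vitali's lemma, the family $\{L(I_i)\}$ has a disjoint subfamily $\{L^k\}$ such that each $I_i$ lies in some $5L^k$. For such $i$ and $k$, \eqref{eq:dyadic} gives
$$
\sum_{I\subset I_i}\la v\ra_I\one_{Q_I}\lesssim\one_{Q_{I_i}}P^+(\one_{Q_{5L^k}}v).
$$
The boxes $Q_{I_i}$ are disjoint. By \eqref{eq:star}, the good arcs contribute at most a constant times
$$
\frakK^2\sum_kv^*(5L^k)\lesssim\frakK^2\sum_kv^*(L^k)\lesssim\frakK^2\sum_k\sigma(Q_{L^k})\le\frakK^2m .
$$

\medskip
\noindent\emph{Step II: proof of \eqref{eq:EJ}.}
For $J=\T$ this is \eqref{eq:star}. Let $J\ne\T$. The maximal dyadic arcs $J'\subset J$ that share no endpoint with $J$ are disjoint and satisfy $|J'|\le\frac14|J|$. The boxes $Q_{2J'}$ lie in $Q_J$ and have bounded overlap. By Step I, the arcs contained in some $J'$ contribute $\lesssim\frakK^2v(Q_J)$.

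The other arcs form two chains $J=I_0\supset I_1\supset\cdots$, one for each endpoint. For such a chain let $u_k$ and $v_k$ be the masses of $u$ and $v$ on $Q_{I_k}\setminus Q_{I_{k+1}}$. The chain contributes at most a constant times
$$
\sum_ku_k\Big(\sum_l\frac{v_l}{|I_{\min(k,l)}|^2}\Big)^2=\big\|M(v_l^{1/2})_l\big\|_{\ell^2}^2,\qquad M_{kl}:=\frac{u_k^{1/2}v_l^{1/2}}{|I_{\min(k,l)}|^2}.
$$
By Muckenhoupt's form of Hardy's inequality \cite{Muck}, the part $l\le k$ of the matrix $M$ has squared norm at most
$$
4\sup_n\Big(\sum_{k\ge n}u_k\Big)\Big(\sum_{l\le n}\frac{v_l}{|I_l|^4}\Big)\lesssim\sup_n\frac{u(Q_{I_n})v^*(I_n)}{|I_n|^4}\lesssim\frakK^2 .
$$
The part $l>k$ is symmetric. As $\sum_lv_l=v(Q_J)$, this proves \eqref{eq:EJ}.
\end{proof}

\subsection{Necessity}

We must show that $\frakK\lesssim\|X\|$. The first task is to bound $\frakA$, so that Lemma \ref{lem:rem} becomes available. Write $f=\sum f_nz^n$ and $g=\sum g_nz^n$, and put
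$$
\psi:=\delta^2f'\overline{g'}\in L^1,\qquad Y_{pq}:=\calB_{f,g}(z^q,z^p),\qquad Z_{pq}:=(p+1)(q+1)Y_{pq}.
$$
We set $Z_{pq}:=0$ if $p=-1$ or $q=-1$. Passing to $f\circ\varphi_w$ and $g\circ\varphi_w$ replaces $\psi$ by $\psi\circ\varphi_w$.

\begin{lem}\label{lem:ident}
For $p,q\ge1$,
\begin{equation}\label{eq:id1}
\int\psi\,z^{q-1}\bar z^{p-1}\,dA-f_p\bar g_q=Z_{pq}-2Z_{p-1,q-1}+Z_{p-2,q-2}.
\end{equation}
There is also a fixed function $W$, with $0\le W(z)\le\log(1/|z|)$, such that
\begin{equation}\label{eq:id2}
\tfrac14\psi(0)=Y_{00}-Y_{11}-\int\psi W\,dA .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $f_0=g_0=0$. We have $Y_{pq}=\la fz^q,gz^p\ra-\la T_{\bar g}z^q,T_{\bar f}z^p\ra$. Also $T_{\bar z^m}z^q=\frac{q-m+1}{q+1}z^{q-m}$ for $m\le q$, and $T_{\bar z^m}z^q=0$ for $m>q$. Hence
$$
Z_{pq}=\sum_{n-m=p-q}\frac{(p+1)(q+1)}{n+q+1}f_n\bar g_m-\sum_{0\le j\le\min(p,q)}(j+1)f_{p-j}\bar g_{q-j}.
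$$
The first sum converges absolutely, and the formula remains true if $p$ or $q$ equals $-1$.

The second difference of the second sum along the diagonal is $f_p\bar g_q$. In the first sum put $t=n+q+1=m+p+1$. The coefficient is then $t-m-n+mn/t$, and its second difference is
$$
\frac{2mn}{t(t-1)(t-2)}=mn\int\delta^2|z|^{2(n+q-2)}\,dA .
$$
This proves \eqref{eq:id1}. The same formula gives
$$
Y_{00}-Y_{11}=\frac14f_1\bar g_1+\sum_{n\ge1}\frac{f_n\bar g_n}{(n+1)(n+2)}.
$$
The last sum equals $\int\psi W\,dA$ with $W(z):=\frac12\delta(z)^{-2}\int_{|z|^2}^1(1-y)^2\,dy/y$.
\end{proof}

Luecking's theorem \cite{Luecking} states the following. If $\nu$ is a compactly supported complex measure in the plane and the matrix $(\int z^q\bar z^p\,d\nu)_{p,q\ge0}$ has finite rank, then $\nu$ is a finite combination of point masses.

\begin{lem}\label{lem:seq}
Consider a sequence of pairs in $A^2\times A^2$, with associated $\psi_j$ and $Y^j_{pq}$. Suppose that $Y^j_{pq}\to0$ for all $p,q$ and that $\sup_j\int|\psi_j|\delta^{1/2}\,dA<\infty$. Then $\psi_j(0)\to0$.
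\end{lem}

\begin{proof}
Each $|\psi_j|/\delta^2$ is the modulus of an analytic function, so the $\psi_j$ are locally uniformly bounded. Along a subsequence they converge weak* on compact sets to a function $\psi_\infty$ with $\psi_\infty\delta^{1/2}\in L^1$. By the integral bound, $\int\psi_j\theta\,dA\to\int\psi_\infty\theta\,dA$ for every $\theta\in L^1$ that is $O(\delta)$ near $\T$.

Subtract \eqref{eq:id1} for $(p+1,q+1)$ from \eqref{eq:id1} for $(p,q)$. This shows that the moment matrix of $\delta\psi_\infty\,dA$ is an entrywise limit of matrices of the form $(f_p\bar g_q-f_{p+1}\bar g_{q+1})_{p,q\ge1}$. So it has rank at most $2$, and Luecking's theorem gives $\psi_\infty=0$. By \eqref{eq:id2}, $\psi_j(0)\to0$ along the subsequence. The same argument applies to every subsequence.
\end{proof}

\begin{prop}\label{prop:A}
If $X$ is bounded, then $\frakA\lesssim\|X\|$. If $X$ is compact, then $\Omega(w)\to0$ as $|w|\to1$.
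\end{prop}

\begin{proof}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $f$ and $g$, such that
\begin{equation}\label{eq:eps}
|\psi(0)|\le C_\varepsilon\|X\|+\varepsilon\int|\psi|\delta^{1/2}\,dA .
\end{equation}
Otherwise, after scaling, we would find pairs with $|\psi_j(0)|=1$, $\|X_j\|\to0$ and $\int|\psi_j|\delta^{1/2}\,dA\le1/\varepsilon$, contrary to Lemma \ref{lem:seq}. By \eqref{eq:mob},
$$
|\psi(w)|\le C_\varepsilon\|X\|+\varepsilon\int|\psi(z)|\frac{\delta(w)^{5/2}\delta(z)^{1/2}}{\rho(z,w)^5}\,dA(z).
$$
The integral of this kernel in $w$ is bounded, by the Forelli--Rudin estimate \cite[Lemma 3.10]{Zhu}. Since $\psi\in L^1$, a small $\varepsilon$ gives $\int|\psi|\,dA\lesssim\|X\|$. Then \eqref{eq:eps} gives $|\psi(0)|\lesssim\|X\|$, and \eqref{eq:mob} gives
\begin{equation}\label{eq:psi}
\sup_\D|\psi|\lesssim\|X\|.
\end{equation}

Following \cite{SZ}, put $\Delta(X):=X-2T_zXT_{\bar z}+T_z^2XT_{\bar z}^2$. The functions $\epsilon_q:=(q+1)z^q$ satisfy $T_{\bar z}\epsilon_q=\epsilon_{q-1}$, with $\epsilon_{-1}=0$. So the right side of \eqref{eq:id1} is $\la\Delta(X)\epsilon_q,\epsilon_p\ra$.

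For a polynomial $h=\sum_{q\ge1}a_q\epsilon_q$ let $h^\flat:=\sum_{q\ge1}a_qz^{q-1}$. Then $|h^\flat|^2\le\|h\|^2\log(e/\delta)$. For two such polynomials, \eqref{eq:id1} reads
$$
\la h_1,g\ra\la f,h_2\ra=\int\psi\,h_1^\flat\overline{h_2^\flat}\,dA-\la\Delta(X)h_1,h_2\ra .
$$
This bounds $\|f-f(0)\|\,\|g-g(0)\|$. With \eqref{eq:mob} and \eqref{eq:LP} we obtain
\begin{equation}\label{eq:Omega}
\Omega(w)\lesssim\int|\psi\circ\varphi_w|\log(e/\delta)\,dA+\|\Delta(U_wXU_w)\|.
\end{equation}
By \eqref{eq:psi}, this proves $\frakA\lesssim\|X\|$.

Now let $X$ be compact and let $w\to\zeta\in\T$. Then $U_wXU_w\to0$ weakly. By \eqref{eq:psi} and Lemma \ref{lem:seq}, $\psi$ tends to $0$ at the boundary. So the integral in \eqref{eq:Omega} tends to $0$ by dominated convergence. Moreover,
$$
U_w\Delta(U_wXU_w)U_w=X-2T_{\varphi_w}XT_{\varphi_w}^*+T_{\varphi_w}^2X(T_{\varphi_w}^*)^2 .
$$
This tends to $0$ in norm, because $T_{\varphi_w}\to\zeta I$ strongly and $X$ is compact.
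\end{proof}

The next lemma removes a Bergman projection. Its proof uses a self-bounded gradient, as in \cite{BC}.

\begin{lem}\label{lem:super}
Let $\Phi$ be smooth, positive and superharmonic on $\D$. Let $F$ be analytic, with $\delta^\varepsilon F\Phi\in L^2$ for every $\varepsilon>0$. If $|\int F\Phi\bar h\,dA|\le M\|h\|$ for all polynomials $h$, then $\|F\Phi\|\le8M$.
\end{lem}

\begin{proof}
Put $L:=\log\Phi$, so that $-\partial\bar\partial L\ge|\partial L|^2$. For $\eta\in C_c^\infty(\D)$ let $D\eta:=\partial\eta+\frac12\eta\,\partial L$. Integration by parts gives
$$
\|D\eta\|^2=\|\bar\partial\eta-\tfrac12\eta\,\bar\partial L\|^2-\int|\eta|^2\partial\bar\partial L\,dA\ge\|\eta\,\partial L\|^2 .
$$
Hence $\|\partial\eta\|\le\frac32\|D\eta\|$ and $\|\eta\,\partial L\|\le2\|\partial\eta\|$. The latter inequality also holds with $\delta$ in place of $\Phi$, so $\|\eta\,\partial\log\delta\|\le3\|D\eta\|$.

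Fix $0<\varepsilon\le\frac1{12}$ and put $b:=\frac12\partial L+\varepsilon\,\partial\log\delta$. Then $\|b\eta\|\le\frac34\|D\eta\|$. For $\chi\in C_c^\infty(\D)$ take $\eta=\delta^\varepsilon\chi$, and set
$$
\alpha:=D\eta-b\eta=\delta^\varepsilon\partial\chi,\qquad\beta:=D\eta+b\eta=\Phi^{-1}\delta^{-\varepsilon}\,\partial(\Phi\delta^\varepsilon\eta).
$$
We have
$$
\operatorname{Re}\la\alpha,\beta\ra=\|D\eta\|^2-\|b\eta\|^2\ge\tfrac7{16}\|D\eta\|^2\ge\tfrac17\|\alpha\|\|\beta\|.
$$
Let $\Theta:=\delta^\varepsilon F\Phi$. Since $F$ is analytic, $\la\Theta,\beta\ra=0$. Therefore $\|\alpha\|\le7\|\alpha-\Theta\|$, and so $\|\Theta\|\le8\|\Theta-\delta^\varepsilon\partial\chi\|$ for every $\chi$.

By Weyl's lemma, the orthogonal complement of the functions $\delta^\varepsilon\partial\chi$ consists of the functions $\delta^{-\varepsilon}h\in L^2$ with $h$ analytic. Those with $h$ a polynomial are dense in it. For them,
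$$
|\la\Theta,\delta^{-\varepsilon}h\ra|\le M\|h\|\le M\|\delta^{-\varepsilon}h\|.
$$
Thus $\|\Theta\|\le8M$. Now let $\varepsilon\to0$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:bdd}. Let $X$ be bounded, so that $\frakA\lesssim\|X\|$. Assume that $g(0)=0$ and put $h:=g/z$.

\medskip
\noindent\emph{Step I: testing on $h$.}
Let $h_1\in A^2$ and $h_2\in H^\infty$. By \eqref{eq:GG0}, \eqref{eq:dyadic}, \eqref{eq:avg} and \eqref{eq:kolm}, the integral in \eqref{eq:green} is bounded absolutely by a constant times
$$
\|h_2\|_\infty\sum_{I\in\calD}|I|^{-1}u(Q_I)^{1/2}v(Q_I)^{1/2}\|h_1\one_{Q_I}\|\lesssim\frakA\,\|h_1\|\,\|h_2\|_\infty .
$$
So \eqref{eq:green} extends by continuity to $h_1=h$. For polynomials $h_2$ this gives
\begin{equation}\label{eq:test}
\la Xh,h_2\ra=\int f'\Psi\,\bar h_2\,dA,\qquad\Psi(w):=\int G(z,w)\overline{g'(z)}h(z)\,dA(z).
\end{equation}

\medskip
\noindent\emph{Step II: extracting a positive term.}
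For analytic $F_1,F_2$ with $F_1,\delta F_2\in L^2$, Taylor expansion shows that
$$
\int F_1\bar F_2\,\delta\,dA=\frac12\int(zF_1'+3F_1)\bar F_2\,\delta^2\,dA .
$$
Take $F_1=h/(1-z\bar w)$ and $F_2=g'/(1-z\bar w)$. Since $zh'+h=g'$,
$$
zF_1'+3F_1=F_2+\frac{2h}{1-z\bar w}+\frac{z\bar w\,h}{(1-z\bar w)^2}.
$$
Consequently
$$
\int G_0(z,w)\overline{g'(z)}h(z)\,dA(z)=\tfrac12\delta(w)P^+v(w)+O\big(\delta(w)\calR(w)\big).
$$
By \eqref{eq:GG0}, replacing $G_0$ by $G$ costs another $O(\delta(w)\calR(w))$. Thus
$$
\Psi=\tfrac12\Phi+O(\delta\calR),\qquad\Phi:=\delta\,P^+v .
$$
Lemma \ref{lem:rem} and \eqref{eq:test} now give, for all polynomials $h_2$,
\begin{equation}\label{eq:weak}
\Big|\int f'\Phi\,\bar h_2\,dA\Big|\lesssim(\|X\|+\frakA)\|g\|\,\|h_2\|\lesssim\|X\|\,\|g\|\,\|h_2\|.
\end{equation}

\medskip
\noindent\emph{Step III: removing the projection.}
The function $\Phi(w)=\int G_0(z,w)\delta(z)^{-1}v(z)\,dA(z)$ is smooth and positive. It is superharmonic because each $G_0(z,\cdot)=1-|\varphi_z|^2$ is. Splitting \eqref{eq:dyadic} into generations, we get for $0<\varepsilon\le1$
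$$
\|\delta^\varepsilon f'\Phi\|\lesssim\sum_{n\ge0}2^{-n\varepsilon}\Big(\sum_{|I|=2^{-n}}\la v\ra_I^2u(Q_I)\Big)^{1/2}\lesssim\sum_{n\ge0}2^{-n\varepsilon}\frakA\,v(\D)^{1/2}<\infty .
$$
So Lemma \ref{lem:super} applies to \eqref{eq:weak}, and
$$
\int(P^+v)^2u\,dA=\|f'\Phi\|^2\lesssim\|X\|^2v(\D).
$$

Finally, apply this inequality to $f\circ\varphi_w$ and $g\circ\varphi_w$. A change of variables gives
$$
P^+(v\circ\varphi_w)=|k_w|\cdot\big(P^+(|k_w|v)\big)\circ\varphi_w,
$$
so the inequality becomes $\frakK_w(u,v)\lesssim\|X\|$. Since $X_{g,f}=X_{f,g}^*$, we also have $\frakK_w(v,u)\lesssim\|X\|$. This proves Theorem \ref{thm:bdd}.\qed

\section{Proof of Theorem \ref{thm:cpt}}\label{s:cpt}

\subsection{Sufficiency}

Suppose that $\frakT_I\to0$ as $|I|\to0$. Split the kernel of $S$ according to whether $\rho(z,w)\ge\eta$ or $\rho(z,w)<\eta$. The first part is Hilbert--Schmidt, since $u$ and $v$ are integrable.

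The second part is dominated by the terms of \eqref{eq:dyadic} with $|I|\le C\eta$. Apply Proposition \ref{prop:sawyer} to these arcs. The testing condition on a larger arc follows by summing over its maximal subarcs of length at most $C\eta$. So the second part has norm $\lesssim\sup_{|I|\le C\eta}\frakT_I$, which tends to $0$ with $\eta$. Hence $S$ is compact.

Now suppose that $S$ is compact and that $h_n\to0$ weakly in $A^2$. Then $|h_n|$ is bounded in $L^2$ and tends to $0$ locally uniformly, so it tends to $0$ weakly in $L^2$. Lemma \ref{lem:green} gives $\|Xh_n\|\lesssim\|S|h_n|\|\to0$. Thus $X$ is compact.

\subsection{Necessity}

Let $X$ be compact. Given an arc $I$, put $\kappa:=\delta(w_I)k_{w_I}$. Then $|\kappa|\le4$ on $\D$ and $|\kappa|\simeq1$ on $Q_I$. Define $f_I,g_I\in A^2$, up to constants, by $f_I'=\kappa f'$ and $g_I'=\kappa g'$. Their weights are $|\kappa|^2u$ and $|\kappa|^2v$, so Theorem \ref{thm:bdd} gives
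$$
\frakT_I\lesssim\|S_{f_I,g_I}\|\lesssim\|X_{f_I,g_I}\|.
$$
We compare $X_{f_I,g_I}$ with $T_{\bar\kappa}XT_\kappa$. The latter tends to $0$ in norm as $|I|\to0$, because $T_{\bar\kappa}\to0$ strongly and $X$ is compact.

By \eqref{eq:green}, the difference of the two forms is obtained by inserting the factor $\overline{\kappa(z)}\kappa(w)-\kappa(z)\overline{\kappa(w)}$ into the integral for $\calB_{f,g}$. Since $|\kappa'/\kappa|\le2/|I|$, this factor is $\lesssim|\kappa(z)\kappa(w)|\,|z-w|/|I|$. Also
$$
G(z,w)|z-w|\lesssim\frac{\delta(z)\delta(w)}{\rho(z,w)},
$$
because $s\log(1/s^2)\lesssim1-s^2$ for $0<s<1$. We use \eqref{eq:dyadic} with $s=1$, and the Cauchy--Schwarz inequality in each generation:
$$
\|X_{f_I,g_I}-T_{\bar\kappa}XT_\kappa\|\lesssim\sum_{n\ge0}\frac{2^n}{|I|}\max_{|L|=2^{-n}}\Big(\int_{Q_L}|\kappa|^2u\,dA\int_{Q_L}|\kappa|^2v\,dA\Big)^{1/2}.
$$
If $2^{-n}\ge|I|$, the maximum is $\lesssim|I|^2\Omega(w_I)$. If $2^{-n}<|I|$, it is $\lesssim4^{-n}\max_{|L|=2^{-n}}\Omega(w_L)$. The whole sum is therefore $\lesssim\sup_{|w|\ge1-|I|}\Omega(w)$, and this tends to $0$ by Proposition \ref{prop:A}. Hence $\frakT_I\to0$.\qed

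\section{The Case of the Reversed Product}\label{s:rev}

\subsection{Boundedness results}

\begin{prop}\label{prop:order}
For $f,g\in A^2$,
$$
\|H_{\bar f}H_{\bar g}^*\|\lesssim\|u^{1/2}Pv^{1/2}\|_{L^2\to L^2}\lesssim\|H_{\bar f}^*H_{\bar g}\|.
$$
There are $f,g\in A^2$ for which $H_{\bar f}H_{\bar g}^*$ is bounded and $H_{\bar f}^*H_{\bar g}$ is not.
\end{prop}

\begin{proof}
The second inequality follows from Theorem \ref{thm:bdd}. For the first, apply Lemma \ref{lem:green} with equal symbols. Since $P^+$ is bounded on $L^2$, we get
$$
\|H_{\bar f}h\|\lesssim\|u^{1/2}h\|,\qquad\|H_{\bar g}h\|\lesssim\|v^{1/2}h\|,\qquad h\in H^\infty .
$$
Let $\phi\in C_c(\D)\cap(A^2)^\perp$. Then $H_{\bar g}^*\phi=P(g\phi)\in H^\infty$, and $|\la H_{\bar g}^*\phi,h\ra|\lesssim\|\phi\|\,\|v^{1/2}h\|$ for $h\in H^\infty$. By the Riesz representation theorem, $H_{\bar g}^*\phi=P(v^{1/2}\theta)$ for some $\theta$ with $\|\theta\|\lesssim\|\phi\|$. Hence $\|H_{\bar f}H_{\bar g}^*\phi\|\lesssim\|u^{1/2}P(v^{1/2}\theta)\|$, as required.

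For the example, let $N_j:=2^{32^j}$ and take
$$
f'(z)=\sum_{j\ge0}2^{j/2}z^{2^j},\qquad g(z)=\sum_{j\ge1}2^{-j}N_j^{1/2}z^{N_j}.
$$
Then $u\lesssim\delta$. The functions $(n+1)\delta^{1/2}z^n$ are orthogonal and have norm at most $1$, so $Pu^{1/2}$ maps $L^2$ boundedly into the Hardy space $H^2$. Also $\|N^{3/2}\delta z^{N-1}h\|\lesssim\|h\|_{H^2}$ for all $N\ge1$, so $\|v^{1/2}h\|\lesssim\|h\|_{H^2}$. Thus $v^{1/2}Pu^{1/2}$ and its adjoint are bounded, and so is $H_{\bar f}H_{\bar g}^*$.

For large $j$, the $j$th term of $g'$ dominates on the annulus $1/N_j\le\delta\le2/N_j$, and $v\gtrsim4^{-j}N_j$ there. Hence $P^+v\gtrsim4^{-j}/\delta$ on $\{\delta\ge1/N_j\}$. It follows that
$$
\int(P^+v)^2u\,dA\gtrsim16^{-j}\int_{\{\delta\ge1/N_j\}}|f'|^2\,dA\gtrsim16^{-j}\log N_j\to\infty .
$$
By Theorem \ref{thm:bdd}, $H_{\bar f}^*H_{\bar g}$ is unbounded.
\end{proof}

\subsection{A counterexample}

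We now prove Theorem \ref{thm:counter}. Let $\frakD$ be the Dirichlet space with the norm $\|\sum a_nz^n\|_\frakD^2:=\sum(n+2)|a_n|^2$. A direct computation gives
$$
H_{\bar z}^*H_{\bar z}z^n=\frac{z^n}{(n+1)(n+2)},
$$
so $H_{\bar z}^*$ is a coisometry from $(A^2)^\perp$ onto $\frakD$. Consequently $H_{\bar f}H_{\bar z}^*$ is bounded, or compact, exactly when $H_{\bar f}:\frakD\to L^2$ is. Likewise $T_fH_{\bar z}^*$ is bounded, or compact, exactly when the multiplication operator $M_f:\frakD\to A^2$ is. The choice of dense domain in $\frakD$ does not matter, since $h\mapsto\bar fh$ and $h\mapsto fh$ are continuous from $\frakD$ to $L^1$. From now on $H_{\bar f}$ and $M_f$ act on $\frakD$. Note that $\|H_{\bar f}h\|\le\|M_fh\|$.

For $\phi_1=\bar f$ and $\phi_2=\bar z$, both \eqref{eq:SZ1} and \eqref{eq:SZ2} are at most $\lambda(w)\|fk_w\|$, where
$$
\lambda(w):=\|\varphi_w-w\|\simeq\delta(w)\log^{1/2}\big(e/\delta(w)\big).
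$$
Put $\|f\|_*:=\sup_w\lambda(w)\|fk_w\|$, and note that $\|f\|\lesssim\|f\|_*$.

\medskip
\noindent\emph{Step I: building blocks.}
Take a Cantor set in $\T$ whose $j$th generation consists of $2^j$ arcs of length $e^{-2^j}$. Let $\mu$ be the measure that gives mass $2^{-j}$ to each of these arcs. Then $\mu(I)\lesssim1/\log(e/|I|)$ for every arc $I$, and therefore
\begin{equation}\label{eq:simple}
\sup_w\lambda(w)^2\int_\T|k_w|^2\,d\mu<\infty .
\end{equation}
The logarithmic energy of $\mu$ is infinite, since each generation contributes at least a fixed amount to it. Equivalently, $\sum_{n\ge0}|\hat\mu(n)|^2/(n+2)=\infty$.

Let $\omega_r$ be the Poisson integral of $\mu$ at radius $r$, regarded as a density on $\T$. It is an average of rotations of $\mu$, so it satisfies \eqref{eq:simple} uniformly in $r$. On the other hand,
$$
\sup_{\|h\|_\frakD\le1}\int_\T|h|^2\omega_r\ge\sup_{\|h\|_\frakD\le1}\Big|\int_\T h\,\omega_r\Big|^2=\sum_{n\ge0}\frac{r^{2n}|\hat\mu(n)|^2}{n+2}\to\infty\quad(r\to1).
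$$
After normalizing, we obtain positive real-analytic densities $\sigma_j$ on $\T$ with
$$
\sup_{\|h\|_\frakD\le1}\int_\T|h|^2\sigma_j=1,\qquad\sup_w\lambda(w)^2\int_\T|k_w|^2\sigma_j\le4^{-j}.
$$

Let $O_j$ be the outer function with $|O_j|^2=\sigma_j$ on $\T$, and put $p_j:=\sqrt{n+1}\,z^nO_j$, with $n=n(j)$ to be chosen. For $h\in H^2$ we have $\|p_jh\|^2\le\int_\T|h|^2\sigma_j$, with equality in the limit $n\to\infty$. If $h$ is a polynomial of degree less than $n$, then $H_{\bar p_j}h=\bar p_jh$. So for large $n$ the operators $H_j:=H_{\bar p_j}$ and $M_j:=M_{p_j}$ satisfy
$$
\tfrac12\le\|H_j\|\le\|M_j\|\le1,\qquad\|p_j\|_*\le2^{-j}.
$$

\medskip
\noindent\emph{Step II: summing the blocks.}
The operators $H_j$ and $M_j$ are compact, because $p_j$ is bounded and $\frakD$ embeds compactly in $A^2$. Since $\|p_j\|\to0$, testing on polynomials in $z$ and $\bar z$ shows that they and their adjoints tend to $0$ strongly. After passing to a subsequence we may assume that
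$$
\|M_i^*M_j\|+\|M_iM_j^*\|+\|H_i^*H_j\|\le4^{-\max(i,j)},\qquad i\ne j .
$$
Define
$$
f_1:=\sum_{j\ge1}j\,p_j,\qquad f_2:=\sum_{j\ge1}p_j .
$$
Both series converge in $\|\cdot\|_*$. Each $p_j$ is bounded, so $\lambda(w)\|p_jk_w\|\to0$ as $|w|\to1$. The same then holds for $f_1$ and $f_2$, which proves (1).

If $H_{\bar f_1}$ were bounded, we would have
$$
\|H_{\bar f_1}\|\ge\|H_j^*H_{\bar f_1}\|\ge\frac j4-\sum_{i\ne j}i\,4^{-\max(i,j)}\to\infty .
$$
So $H_{\bar f_1}$ is unbounded, and hence so is $M_{f_1}$. With Proposition \ref{prop:order}, this proves (2).

By the Cotlar--Stein lemma, $M_{f_2}=\sum_jM_j$ is bounded, and hence so is $H_{\bar f_2}$. As above, $\liminf_j\|H_j^*H_{\bar f_2}\|\ge\frac14$, while $H_j^*\to0$ strongly. So $H_{\bar f_2}$ is not compact, and neither is $M_{f_2}$. This proves (3).\qed

\begin{thebibliography}{99}

\bibitem{APR} A. Aleman, S. Pott and M. C. Reguera, \emph{Sarason conjecture on the Bergman space}, Int. Math. Res. Not. IMRN (2017), no. 14, 4320--4349.

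\bibitem{Axler} S. Axler, \emph{The Bergman space, the Bloch space, and commutators of multiplication operators}, Duke Math. J. \textbf{53} (1986), 315--332.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{HLW} B. Hu, J. Li and N. A. Wagner, \emph{Boundedness and compactness of Bergman projection commutators in two-weight setting}, arXiv preprint, April 2025.

\bibitem{HLS} T. Hyt\"onen, K. Li and E. Sawyer, \emph{Restricted testing for positive operators}, J. Geom. Anal. \textbf{31} (2021), 11305--11342.

\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{Luecking} D. H. Luecking, \emph{Finite rank Toeplitz operators on the Bergman space}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1717--1723.

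\bibitem{MYZZ} P. Ma, F. Yan, D. Zheng and K. Zhu, \emph{Products of Hankel operators on the Fock space}, J. Funct. Anal. \textbf{277} (2019), 2644--2663.

\bibitem{MNS} M. Michalska, M. Nowak and P. Sobolewski, \emph{Bounded Toeplitz and Hankel products on weighted Bergman spaces of the unit ball}, Ann. Polon. Math. \textbf{99} (2010), 45--53.

\bibitem{Muck} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{Nazarov} F. Nazarov, \emph{A counterexample to Sarason's conjecture}, preprint, 1997.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{PR} S. Pott and M. C. Reguera, \emph{Sharp B\'ekoll\'e estimates for the Bergman projection}, J. Funct. Anal. \textbf{265} (2013), 3233--3244.

\bibitem{Sarason} D. Sarason, \emph{Products of Toeplitz operators}, in: Linear and Complex Analysis Problem Book 3, Part I, Lecture Notes in Math. 1573, Springer, 1994, 318--319.

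\bibitem{Stegenga} D. A. Stegenga, \emph{Multipliers of the Dirichlet space}, Illinois J. Math. \textbf{24} (1980), 113--139.

\bibitem{SZ} K. Stroethoff and D. Zheng, \emph{Products of Hankel and Toeplitz operators on the Bergman space}, J. Funct. Anal. \textbf{169} (1999), 289--313.

\bibitem{Zheng89} D. Zheng, \emph{Hankel operators and Toeplitz operators on the Bergman space}, J. Funct. Anal. \textbf{83} (1989), 98--120.

\bibitem{Zheng96} D. Zheng, \emph{The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. \textbf{138} (1996), 477--501.

\bibitem{Zhu} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., Math. Surveys Monogr. 138, Amer. Math. Soc., 2007.

\end{thebibliography}
\end{document}
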